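# Nonanticipating Shiryaev–Roberts rules: the delay up to o(1), and the Lorden–Pollak conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorden and Pollak introduced a change detection rule that estimates the unknown post-change parameter from past data. For the Gamma family they found its delay up to $o(\log\log A)$, where $A$ is the threshold. They conjectured that the rule is never better than its mixture analog. We determine the delay up to $o(1)$, and the false alarm asymptotics, for a general class of rules that includes theirs and covers multiparameter exponential families. We then disprove the conjecture for the worst-case delay. In their own normal example the estimation rule can win by arbitrarily many observations, and in a Bernoulli example it wins at all but countably many parameter values. We also prove that the conjectured inequality does hold asymptotically for late changes.

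## 1. Setting and results

### 1.1 The rules

All densities are positive on a common sample space, $f_0$ is the known pre-change density, and $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Given predictive densities $q_n(\cdot\mid x_1,\dots,x_{n-1})$, put $q_{i,k}=q_{i-k+1}(\cdot\mid X_k,\dots,X_{i-1})$ and

$$\Lambda_{n,k}=\prod_{i=k}^n\frac{q_{i,k}(X_i)}{f_0(X_i)},\qquad R_n=\sum_{k=1}^n\Lambda_{n,k},\qquad N_A=\inf\{n:R_n\ge A\}.$$

Empty products equal 1. The Shiryayev–Roberts–Robbins–Siegmund (SRRS) rule of [1] takes $q_n=f_{\theta_n}$, where $\theta_n$ is an $\mathcal F_{n-1}$-measurable estimator.

Under $P_\nu$ the observations are independent, with density $f_0$ before time $\nu$ and density $f$ from time $\nu$ on. The average run length to false alarm (ARL) is $E_\infty N_A$. The delay is

$$\mathrm{ADD}_\nu(A)=E_\nu(N_A-\nu+1\mid N_A\ge\nu).$$

The worst case is $\nu=1$, because deleting the terms $k<\nu$ from $R_n$ can only postpone the alarm.

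Let $Q$ be the law under which $X_n$ has conditional density $q_{n,1}$. Suppose $\theta_n$ converges $Q$-a.s. to a limit with law $G$. The *mixture analog* of the SRRS rule [1, Section 2] uses

$$\tilde\Lambda_{n,k}=\int\prod_{i=k}^n\frac{f_\theta(X_i)}{f_0(X_i)}\,G(d\theta).$$

It is the rule above with Bayes predictive densities. Tildes always refer to this rule.

### 1.2 Previous results

Write $z=\log(f/f_0)$, $S_n=\sum_{i\le n}z(X_i)$ and $I=E_1z(X_1)$. For the Gamma shape parameter, Theorems 4 and 5 of [1] give

$$E_\infty N_A\sim A/\gamma,\qquad I\cdot\mathrm{ADD}_1(A)=\log A+\tfrac\kappa2\log\log A+o(\log\log A),$$

where $1/\kappa$ is the efficiency of the estimator. Remark 2 in Section 6 of [1] conjectures that "the SRRS scheme is never better than its mixture analog".

Later work on estimation-based rules includes the following.

- Lorden and Pollak [2] obtain second-order optimality with three memory registers.
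- Cao, Xie, Xie and Xu [3] bound the SRRS delay by $(\log A)/I+O(\log\log A)$ in multiparameter exponential families.
- Wu [4] gives run length asymptotics for a different rule, an adaptive CUSUM built from repeated tests.
- Halme, Poor and Koivunen [5] obtain a remainder $O((\log\log A)^2)$ for a windowed predictive CUSUM.

Delay expansions up to $o(1)$ are known for Shiryaev–Roberts rules with a known post-change law or a mixture [6, 8, 9]. ARL asymptotics are known for those rules and for invariant rules [6, 7, 10]. We know of no expansion up to $o(1)$ for the SRRS rule, and of no resolution of the conjecture.

### 1.3 New results

We use the renewal theorem in the following form [11]. If the step law $F$ of a random walk is nonarithmetic with mean in $(0,\infty)$, then its overshoot over level $a$ converges in law, as $a\to\infty$, to a continuous law $H_F$.

Call an adapted process *regular* if the conditional laws $F_n$ of its increments given the past almost surely satisfy two conditions:

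- $F_n$ converges weakly to a possibly random nonarithmetic law $F$ with positive mean;
- $\limsup_n\int x^2\,dF_n<\infty$.

**Condition (A).** The process $\log\Lambda_{n,1}$ is regular under $Q$.

**Theorem 1.** *Under (A), $E_\infty N_A\ge A$ and $A/E_\infty N_A\to\gamma:=E_Q\int e^{-x}H_F(dx)$.*

This needs no parametric model and no rate of convergence. For the delay, let $\delta_{n,k}=\log(q_{n,k}(X_n)/f(X_n))$.

**Condition (B).** The variable $z(X)$ is nonarithmetic under $f$, and has a finite fourth moment under $f$ and under $f_0$. For each $\nu$ there is $C$ such that, under $P_\nu$,

$$\|\delta_{n,1}\|_4\le Cn^{-1/2},\qquad \|E_\nu(\delta_{n,1}\mid\mathcal F_{n-1})\|_4\le Cn^{-1}\qquad(n\ge1),$$

$$\|\delta_{n,2}-\delta_{n,1}\|_4\le Cn^{-1},\qquad \|E_\nu(\delta_{n,2}-\delta_{n,1}\mid\mathcal F_{n-1})\|_4\le Cn^{-3/2}\qquad(n\ge2).$$

Let $\rho(x)=-\sum_{n\le x}E_1\delta_{n,1}$ be the cumulative Kullback–Leibler risk. Let $\chi$ be the mean of the limiting overshoot of $S_n$ under $P_1$.

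**Theorem 2.** *Assume (B). For each $\nu$, the limit $W_\nu=\lim_nR_n/\Lambda_{n,\nu}$ exists $P_\nu$-a.s., $\log W_\nu$ is integrable, and as $A\to\infty$,*

$$I\cdot\mathrm{ADD}_\nu(A)=\log A+\rho\Big(\frac{\log A}{I}\Big)+\chi-E_\nu\log W_\nu+o(1).$$

An *exponential family* will mean a minimal family $f_\theta=\exp(\theta\cdot\Phi-\psi(\theta))$ with open natural parameter set $\Theta\subset\mathbb R^d$, and with $f_0=f_{\theta_0}$. We verify (A) and (B) in three cases.

1. There are $d\ge1$ independent Gamma$(\theta^{(j)},1)$ streams, with either the moment estimator or the maximum likelihood estimator of [1].
2. The model is $N(\theta,1)$, with the estimator $\theta_{n+1}=(s+\sum_{i\le n}X_i)/(t+n)$ of [1, Section 2].
3. The model is any exponential family in which $\Phi(X)$ has a Lebesgue density, and $\theta_{n+1}=(\nabla\psi)^{-1}\big(\Pi(n^{-1}\sum_{i\le n}\Phi(X_i))\big)$. Here $\Pi$ is the Euclidean projection on a compact convex set $\mathcal C\subset\nabla\psi(\Theta)$. We require $\nabla\psi(\theta_0)\notin\partial\mathcal C$, and $\nabla\psi(\theta)\in\operatorname{int}\mathcal C$ for the true post-change value $\theta$.

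**Corollary 3.** *In cases 1–3, with $f=f_\theta$ and $\theta\ne\theta_0$, conditions (A) and (B) hold, and $\rho(x)=\frac\kappa2\log x+\rho_0+o(1)$ for a finite constant $\rho_0$. Hence*

$$I\cdot\mathrm{ADD}_1=\log\mathrm{ARL}+\frac\kappa2\log\frac{\log\mathrm{ARL}}I+\log\gamma+\rho_0+\chi-E_1\log W_1+o(1).$$

*For the Gamma moment estimator $\kappa=\sum_j\theta^{(j)}(\log\Gamma)''(\theta^{(j)})$. In the other cases $\kappa=d$.*

To compare a rule with its mixture analog, we use thresholds with $\tilde A/A\to1$. In all our examples the two rules have the same $\gamma$ (Lemma 11), so this is equivalent to their ARLs having ratio tending to 1. Put

$$\Delta_\nu(A)=\widetilde{\mathrm{ADD}}_\nu(\tilde A)-\mathrm{ADD}_\nu(A).$$

A positive value means that the SRRS rule is better.

**Theorem 4 (the conjecture is false).**

*(a) In the Bernoulli model, for every $\theta_0\in(0,1)$ there is an SRRS rule such that $\lim_{A\to\infty}\Delta_\nu(A)>0$ for every $\nu$ and all but countably many $\theta\in(0,1)$.*

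*(b) In case 2, let $\theta_0=0$, $t>0$, $\theta_1=m=s/t$ and $u=1/\sum_{i\ge1}(t+i)^{-2}$. The limit of $\Delta_1(A)$ exists for each $\theta\ne0$. For every $\varepsilon>0$,*

$$\lim_{A\to\infty}\Delta_1(A)=\frac{(u-t)\,m}{\theta}+O(|\theta|^{-\varepsilon})\qquad(\theta\to0).$$

Since $u>t$, every rule in (b) with $s\ne0$ beats its mixture analog at all small $\theta$ of the same sign as $s$. The theorem does not decide the sign when $s=0$, which is the case simulated in [1].

**Theorem 5 (the conjecture holds for late changes).** *Consider an SRRS rule in an exponential family. Suppose $\theta_n$ converges $Q$-a.s. to a limit with law $G$ on $\Theta$, and is strongly consistent at $G$-almost every $\theta$. Then, for $G$-almost every $\theta$ at which (B) holds,*

$$\limsup_{\nu\to\infty}\ \limsup_{A\to\infty}\ \Delta_\nu(A)\le0.$$

Below, $C$ and $c$ are positive constants that may change from line to line.

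## 2. Overshoots

This section adapts the method of nonlinear renewal theory [11, 12] to a random limiting step law. Let $L_n$ be adapted to $(\mathcal G_n)$, with $L_0=0$ and increments $Z_n$. Put $\tau_a=\inf\{n:L_n\ge a\}$ and $O_a=L_{\tau_a}-a$.

**Lemma 6.** *Let $p\ge2$ and let $\sigma\ge n_0$ be a stopping time. Suppose that $E(Z_n\mid\mathcal G_{n-1})\ge\eta>0$ and $E(|Z_n|^p\mid\mathcal G_{n-1})\le M$ on $\{n_0<n\le\sigma\}$. Then for $x\ge1$,*

$$P(n_0<\tau_a\le\sigma,\ \tau_a<\infty,\ O_a>x)\le C(\eta,M,p)\,x^{1-p}.$$

*Proof.* Choose $b$ so that $E(Z_n\wedge b\mid\mathcal G_{n-1})\ge\eta/2$ on the same events. Let $v(y)$ count the $n\in[n_0,\tau_a\wedge\sigma)$ with $L_n\ge a-y$. From the first such $n$ until $\tau_a\wedge\sigma$, the partial sums of $Z_i\wedge b$ never exceed $y+b$. Optional stopping gives $Ev(y)\le2(y+b)/\eta$. By the conditional Markov inequality, the probability in question is at most

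$$E\sum_{n_0\le n<\tau_a\wedge\sigma}\frac M{(x+a-L_n)^p}=Mp\int_0^\infty\frac{Ev(y)}{(x+y)^{p+1}}\,dy\le Cx^{1-p}.\qquad∎$$

**Lemma 7.** *Let $L$ be regular, and let $w_n$ be adapted and a.s. convergent to a finite limit. Then $L_n/n\to\int x\,dF>0$ a.s., and the overshoot of $L_n+w_n$ over $a$ converges in law to $H=E\,H_F$.*

*Proof.* For suitable $n_0,\eta,M$, the bounds of Lemma 6 with $p=2$ hold for all $n>n_0$ with probability as close to 1 as we wish. Stop just before they first fail. The martingale strong law then gives the first claim, and Lemma 6 shows that $O_a$ is tight as $a\to\infty$.

Suppose first that $w_n=0$. Fix $c>0$, and put $\sigma=\tau_{a-c}$ and $y=a-L_\sigma=c-O_{a-c}$. As $a\to\infty$ we have $\sigma\to\infty$, so $F_{\sigma+j}\Rightarrow F$ for each $j$. Hence $(F_\sigma,y,Z_{\sigma+1},Z_{\sigma+2},\dots)$ is tight. For bounded continuous $h$ and uniformly bounded $\mathcal G_{\sigma+j-1}$-measurable $V$,

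$$E[Vh(Z_{\sigma+j})]=E\Big[V\!\int h\,dF_\sigma\Big]+o(1).$$

So in every subsequential limit the steps are i.i.d. with law $F$, given $(F,y)$.

On $\{y>0\}$, $O_a$ is the overshoot over $y$ of the partial sums of the $Z_{\sigma+j}$. This functional is continuous wherever $y$ and the overshoot are positive. Now let $c\to\infty$. By tightness, $y\to\infty$ in probability, uniformly over the subsequential limits. By the renewal theorem, applied given $(F,y)$, the overshoot of the limiting walk tends in law to $H$. In particular, the probability that it is zero tends to 0. Therefore $O_a\Rightarrow H$.

In general, choose $n_0$ so that $\sup_{n\ge n_0}|w_n-w_{n_0}|\le\varepsilon$ with probability at least $1-\varepsilon$. The process $L_n+w_{n\wedge n_0}$ is regular with the same $F$, so its overshoot $O'$ over $a-\varepsilon$ tends in law to $H$. On the event just described, if $O'\ge2\varepsilon$, then $L_n+w_n$ first reaches $a$ at the same time, with overshoot in $[O'-2\varepsilon,O']$. Since $H$ is continuous, letting $\varepsilon\to0$ finishes the proof. ∎

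## 3. Proof of Theorem 1

Let $Q_k$ be the law under which $X_1,\dots,X_{k-1}$ are i.i.d. $f_0$ and, independently, $(X_k,X_{k+1},\dots)$ has law $Q$. Its density with respect to $P_\infty$ on $\mathcal F_n$ is $\Lambda_{n,k}$. We use Yakir's change of measure [7]. The main difficulty is to control the terms of $R_n$ that started long ago, and Step 3 does this by symmetry.

**Step 1: terms that start late.** Under $Q$, the process $\Lambda_{k-1,1}\Lambda_{n,k}/\Lambda_{n,1}$, $n\ge k-1$, is a positive martingale started at 1. Its supremum exceeds $k^2$ with probability at most $k^{-2}$. By Lemma 7, $\Lambda_{k-1,1}$ grows exponentially. The Borel–Cantelli lemma gives

$$\sum_k\sup_{n\ge k}\frac{\Lambda_{n,k}}{\Lambda_{n,1}}<\infty\quad Q\text{-a.s.}\tag{1}$$

Consequently

$$\varepsilon_\ell:=E_Q\min\Big\{1,\sum_{k>\ell+1}\sup_{n\ge k}\frac{\Lambda_{n,k}}{\Lambda_{n,1}}\Big\}\to0\qquad(\ell\to\infty).$$

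Under $Q_k$, each $\Lambda_{n,j}/\Lambda_{n,k}$ is a positive martingale and so converges. With (1), this shows that $R_n/\Lambda_{n,k}$ converges to a limit in $[1,\infty)$. By Lemma 7, for each fixed $k$ the overshoot of $\log R_n$ under $Q_k$ tends in law to $H=E_QH_F$.

**Step 2: change of measure.** Write $N=N_A$ and $a=\log A$. For some $n$ we have $P_\infty(\Lambda_{n,1}\ge A)>0$. Considering disjoint blocks of length $n$ shows that $E_\infty N<\infty$.

Also $Q_k(N<\infty)=1$ and $Q_k(N\ge k)=P_\infty(N\ge k)$. Thus

$$\mathbb P(J=k,\ X\in\cdot\,)=Q_k(\,\cdot\,,N\ge k)/E_\infty N$$

defines a probability measure. It satisfies

$$\mathbb E\frac A{R_N}=\frac A{E_\infty N}\,E_\infty\sum_{k\le N}\frac{\Lambda_{N,k}}{R_N}=\frac A{E_\infty N}.$$

Hence $E_\infty N\ge A$. It remains to show that $\log R_N-a\Rightarrow H$ under $\mathbb P$.

**Step 3: terms that start early.** Changing measure in both directions gives

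$$\mathbb E\sum_{j<J-\ell}\frac{\Lambda_{N,j}}{R_N}=\frac1{E_\infty N}E_\infty\sum_{j+\ell<k\le N}\frac{\Lambda_{N,j}\Lambda_{N,k}}{R_N}=\mathbb E\sum_{J+\ell<k\le N}\frac{\Lambda_{N,k}}{R_N}\le\varepsilon_\ell.\tag{2}$$

The inequality holds because $R_N\ge\Lambda_{N,J}$ and, under $Q_j$, the event $\{N\ge j\}$ is independent of $X_j,X_{j+1},\dots$.

**Step 4: conclusion.** We have $\mathbb P(J\le\ell)\le\ell/A$. On $\{J>\ell\}$ put $R'_n=\sum_{j=J-\ell}^n\Lambda_{n,j}$. Fix $\eta>0$, and let $O'$ be the overshoot of $\log R'_n$ over $a-\eta$.

In the definition of $\mathbb P$, replace $\{N\ge k\}$ by $\{N\ge k-\ell\}$ for $k>\ell$. This adds mass at most $\ell/A$. Under $Q_k$ the new event is independent of $O'$, and $O'$ is distributed as the overshoot of $\log R_n$ under $Q_{\ell+1}$. By Step 1, $O'\Rightarrow H$ under $\mathbb P$.

By (2), $R'_N\ge e^{-\eta}R_N$ outside an event of probability at most $\varepsilon_\ell/(1-e^{-\eta})$. If this inequality holds and $O'\ge\eta$, then $\log R'_n$ first reaches $a-\eta$ exactly at time $N$. In that case $\log R_N-a\in[O'-\eta,O']$. Let $A\to\infty$, then $\ell\to\infty$, then $\eta\to0$. ∎

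## 4. Proof of Theorem 2

**Proposition 8.** *Assume (B) and fix $\nu$. Let $(w_n)_{n\ge\nu}$ be adapted and converge $P_\nu$-a.s. to $w$, with $w^*=\sup_n|w_n|\in L^2(P_\nu)$. Put*

$$T=\inf\{n\ge\nu:\log\Lambda_{n,\nu}+w_n\ge a\}-\nu+1.$$

*Then*

$$I\,E_\nu T=a+\rho(a/I)+\chi-E_\nu w+o(1).$$

*The same holds conditionally on any event of probability $1-O(e^{-a})$.*

*Proof.* Shift time so that $\nu$ becomes 1, keeping the earlier observations in $\mathcal G_0$. Then $L_n=\log\Lambda_{n,1}$ has increments $Z_n=z(X_n)+\delta_n$, where $\delta_n=\delta_{n,1}$. Let $K_n=-E(\delta_n\mid\mathcal G_{n-1})\ge0$ and $n_a=a/I$. Since $\sum E\delta_n^4<\infty$, the process $L$ is regular, and $F$ is the law of $z(X)$ under $f$.

*Concentration.* Burkholder's inequality and (B) give $\|\max_{j\le n}|L_j-jI|\|_4\le C\sqrt n$. Together with $w^*\in L^2$, this gives, for $0<\varepsilon<1$,

$$P(T\le(1-\varepsilon)n_a)\le C_\varepsilon a^{-2},\qquad P(T\ge n)\le C_\varepsilon n^{-2}\quad(n\ge(1+\varepsilon)n_a).\tag{3}$$

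In particular $\|T\|_{3/2}=O(a)$. The assertion about conditioning will therefore follow from Hölder's inequality. The bounds (3) also hold for $\tau_a$.

*Drift.* As in [13] and [1], optional stopping gives

$$EL_T=I\,ET-E\sum_{n\le T}K_n.\tag{4}$$

This is justified because the increments are bounded in $L^4$ and $\sum_nP(T\ge n)^{3/4}<\infty$. By Cauchy–Schwarz and (3),

$$\Big|E\sum_{n\le T}K_n-\rho(n_a)\Big|\le\sum_n\frac Cn\,P\big(1_{n\le T}\ne1_{n\le n_a}\big)^{1/2}\le C\varepsilon+C_\varepsilon\frac{\log a}a$$

for $\varepsilon\le1/2$ and large $a$. So the left side tends to 0.

*Uniform integrability of the overshoot.* Apply Lemma 6 with $p=4$, $n_0=\lfloor n_a/2\rfloor$ and

$$\sigma=\inf\{n\ge n_0:E(\delta_{n+1}^4\mid\mathcal G_n)>(I/2)^4\}.$$

It bounds the second moment of $O_a$ off the event $\mathcal E=\{\tau_a\le n_0\}\cup\{\sigma<\infty\}$. By (3) and (B), $P(\mathcal E)=O(1/a)$. By Wald's identity,

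$$EO_a^4\le EZ_{\tau_a}^4\le8\,Ez(X_1)^4\,E\tau_a+8\sum_nE\delta_n^4=O(a).$$

Cauchy–Schwarz gives $E(O_a^2;\mathcal E)=O(1)$. Hence $\sup_{a\ge1}EO_a^2<\infty$.

Let $h=\lceil w^*\rceil$. Then $T\le\tau_{a+h}$, so $0\le L_T+w_T-a\le2h+O_{a+h}$. For any event $\mathcal E'$,

$$E(O_{a+h};\mathcal E')\le C\sum_{j\ge0}P(h=j,\mathcal E')^{1/2}\le C\,E\big((1+h)^2;\mathcal E'\big)^{1/2}.$$

Thus $L_T+w_T-a$ is uniformly integrable. By Lemma 7 its mean tends to $\chi$. Finally $Ew_T\to Ew$ by dominated convergence. Substituting these limits in (4) proves the proposition. ∎

**Lemma 9.** *Under (B) and $P_\nu$, each ratio $\Lambda_{n,k}/\Lambda_{n,\nu}$ converges a.s. to a limit in $(0,\infty)$, and*

$$\log\sum_{k\ge1}\ \sup_{n\ge k\vee\nu}\frac{\Lambda_{n,k}}{\Lambda_{n,\nu}}\in L^2.$$

*Proof.* First let $\nu=1$. Then $\log(\Lambda_{n,k}/\Lambda_{n,1})=-S_{k-1}+V_{n,k}$, where

$$V_{n,k}=-\sum_{i<k}\delta_{i,1}+\sum_{i=k}^n(\delta_{i,k}-\delta_{i,1}).$$

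Put $j=i-k+1$. We can bound $\delta_{i,k}-\delta_{i,1}$ term by term, or as the telescoping sum $\sum_{l<k}(\delta_{i,l+1}-\delta_{i,l})$. By stationarity and (B),

$$\|\delta_{i,k}-\delta_{i,1}\|_4\le C\min(j^{-1/2},kj^{-1}),$$

$$\|E(\delta_{i,k}-\delta_{i,1}\mid\mathcal F_{i-1})\|_4\le C\min(j^{-1},kj^{-3/2}).$$

Split the sums at $j=k^2$. Use Burkholder's inequality for the martingale part and the triangle inequality for the compensator. It follows that $V_{n,k}$ converges a.s., and that $V_k^*=\sup_n|V_{n,k}|$ satisfies $\|V_k^*\|_4\le C\log(k+1)$.

Therefore $B_1=\sup_k(V_k^*-kI/4)^+$ satisfies

$$EB_1^2\le\sum_k\frac{E(V_k^*)^4}{(kI/4)^2}<\infty.$$

The variable $B_2=\sup_{k\ge0}(kI/2-S_k)$ has an exponential tail. Indeed $Ee^{-z(X_1)}=1$, so $Ee^{\lambda(I/2-z(X_1))}<1$ for small $\lambda>0$. The case $\nu=1$ now follows from

$$\sup_{n\ge k}\Lambda_{n,k}/\Lambda_{n,1}\le\exp(B_1+B_2+I/2-kI/4).$$

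For general $\nu$, a time shift handles the terms $k\ge\nu$. For each of the finitely many $k<\nu$,

$$\log\frac{\Lambda_{n,k}}{\Lambda_{n,k+1}}=z(X_k)+\delta_{k,k}+\sum_{i=k+1}^n(\delta_{i,k}-\delta_{i,k+1}).$$

By (B) under $P_{\nu-k+1}$, this converges a.s. and its absolute supremum lies in $L^4$. ∎

By Lemma 9 and dominated convergence,

$$W_\nu=\sum_{k\ge1}\lim_n\frac{\Lambda_{n,k}}{\Lambda_{n,\nu}}.\tag{5}$$

Apply Proposition 8 with $w_n=\log(R_n/\Lambda_{n,\nu})\ge0$. On $\{N_A\ge\nu\}$ we have $T=N_A-\nu+1$, and Doob's inequality gives $P_\nu(N_A<\nu)\le\nu/A$. This proves Theorem 2. ∎

## 5. Exponential families

**Lemma 10.** *In an exponential family, let $\theta_{n+1}=g(\bar h_n)$, where $\bar h_n=(s+\sum_{i\le n}h(X_i))/(t+n)$ and $t\ge0$. Let $f=f_\theta$, and assume the following.*

- *The variable $z(X)$ is nonarithmetic, and $h(X)$ has all moments under $f$ and $f_0$.*
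- *The map $g$ is $C^2$ near $y=E_\theta h(X)$, and $g(y)=\theta$.*
- *Under each $P_\nu$, $\|\theta_n\|_8+\|\psi(\theta_n)\|_8$ is bounded by a polynomial in $n$.*

*Then (B) holds, and $\rho(x)=\frac\kappa2\log x+\rho_0+o(1)$ with $\kappa=\operatorname{tr}\big(\psi''(\theta)\,g'(y)\operatorname{Cov}_\theta(h)\,g'(y)^{\mathsf T}\big)$.*

*Proof.* Let $\theta_{n,k}$ be the estimator computed from $X_k,\dots,X_{n-1}$. Then

$$\delta_{n,k}=(\theta_{n,k}-\theta)\cdot\Phi(X_n)-\psi(\theta_{n,k})+\psi(\theta).$$

For $n\ge\nu$ its conditional mean is $-K(\theta_{n,k})$, where $K(\phi)=\psi(\phi)-\psi(\theta)-(\phi-\theta)\cdot\nabla\psi(\theta)$.

In every $L^p(P_\nu)$, the two averages that define $\theta_{n,1}$ and $\theta_{n,2}$ are within $O(n^{-1/2})$ of $y$ and within $O(n^{-1})$ of each other. The event that either lies outside a small fixed ball about $y$ has probability $O(n^{-p})$ for every $p$. By Hölder's inequality and the polynomial bound, its contribution to each estimate is $O(n^{-2})$.

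Inside the ball, $g$ and $\psi\circ g$ are Lipschitz, and

$$K(\phi)\le C|\phi-\theta|^2,\qquad|K(\phi)-K(\phi')|\le C|\phi-\phi'|\,(|\phi-\theta|+|\phi'-\theta|).$$

These bounds give (B). Taylor expansion gives $E_1K(\theta_n)=\kappa/(2n)+O(n^{-3/2})$, which yields the formula for $\rho$. ∎

### Proof of Corollary 3

**Condition (B).** Only the polynomial bound in Lemma 10 needs checking, and it is immediate in cases 2 and 3.

For one Gamma stream, $|\log\Gamma(\theta)|\le C(1+\theta^2+|\log\theta|)$. The moment estimator $(s+\sum_{i\le n}X_i)/(t+n)$, with $s,t\ge0$, lies between $X_1/(t+n)$ and $s+\sum_{i\le n}X_i$. The maximum likelihood estimator solves $(\log\Gamma)'(\theta_{n+1})=n^{-1}\sum_{i\le n}\log X_i$. Since $\log\theta-1/\theta<(\log\Gamma)'(\theta)<\log\theta$, it lies between the geometric mean of the data and $\max(1,e\bar X_n)$. The polynomial bound follows for both estimators.

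**Condition (A).** It suffices to show that, $Q$-a.s., $\theta_n$ converges to some $\vartheta\in\Theta\setminus\{\theta_0\}$. Then $F_n$ converges, with all its moments, to the law of $\log(f_\vartheta/f_0)$ under $f_\vartheta$. That law has a density and a positive mean.

In case 1, both estimators converge $Q$-a.s. to a limit in $(0,\infty)$ in each stream, by [1, Lemma 1\* and Theorem 5(a)]. In case 2 the limit exists and is nondegenerate normal [1, Lemma 1].

In case 3, take $h=\Phi$ and $y\in\mathcal C$. The conditional mean of $\bar h_{n+1}$ is a convex combination of $\bar h_n$ and $\Pi\bar h_n$. Hence

$$E_Q(|\bar h_{n+1}-y|^2\mid\mathcal F_n)\le|\bar h_n-y|^2+Cn^{-2}.$$

By supermartingale convergence, $|\bar h_n-y|$ converges. Using $d+1$ affinely independent points $y$ shows that $\bar h_n$ converges.

It remains to exclude $\vartheta=\theta_0$ in cases 1 and 3. This is trivial if $\nabla\psi(\theta_0)\notin\mathcal C$. Otherwise $\vartheta=\theta_0$ means that $\bar h_n\to y_0=E_{\theta_0}h$. We use an argument familiar from urn models (compare [14]).

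Take a small ball about $y_0$ on which $E_{g(y)}h=y$. Condition on $\mathcal F_n$, with $\bar h_n$ in the ball of half the radius. Until it leaves the full ball, $\bar h_i$ is a martingale. Each coordinate of its $i$th increment has conditional variance between $ci^{-2}$ and $Ci^{-2}$, and conditional fourth moment at most $Ci^{-4}$. So it leaves the ball with probability $O(1/n)$.

Let $U$ be the total change of the first coordinate of the stopped martingale. For large $n$,

$$EU=0,\qquad c/n\le EU^2\le C/n,\qquad EU^4\le C/n^2.$$

Hölder's inequality gives $EU^+=EU^-\ge c/\sqrt n$, so $U$ takes each sign with probability at least $c$. Thus $Q(\vartheta=\theta_0\mid\mathcal F_n)\le1-c+O(1/n)$ whenever $\bar h_n$ is in the smaller ball. Lévy's zero–one law gives $Q(\vartheta=\theta_0)=0$. ∎

**Lemma 11.** *In cases 1–3, and for the Bernoulli family with uniform $G$, the mixture rule satisfies (A). Its constant $\gamma$ equals that of an SRRS rule whose estimator has limit law $G$ under $Q$.*

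*Proof.* Under $\tilde Q$, a parameter $\vartheta$ is drawn from $G$ and the data are i.i.d. $f_\vartheta$. The data determine $\vartheta$, so the posterior converges weakly to the point mass at $\vartheta$. Thus $\tilde q_n\to f_\vartheta$ in $L^1$, and $F_n$ converges to the law of $z_\vartheta=\log(f_\vartheta/f_0)$ under $f_\vartheta$. The random law $F$ therefore has the same distribution for both rules.

We have $x\log^2x\le1+x(\log^+x)^2$, and the right side is convex. So $\int x^2dF_n$ is at most 1 plus the posterior mean of $E_\theta z_\theta^2$. In each case, $\theta\mapsto f_\theta(x_1)f_\theta(x_2)E_\theta z_\theta^2$ is bounded on the support of $G$. For a Gamma stream this follows from $E_\theta z_\theta^2\le C(\theta^{-2}+\theta^4)$. The posterior mean is therefore finite after two observations. Given $\mathcal F_2$, it is then a nonnegative martingale, and so is a.s. bounded. ∎

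## 6. Comparison with the mixture

Fix $f=f_\theta$, and write

$$\Omega=\sum_{k\ge0}e^{-S_k},\qquad\pi_k=\frac{e^{-S_{k-1}}}\Omega,\qquad D_k=\lim_n\frac{\Lambda_{n,k}}{\tilde\Lambda_{n,k}},\qquad Y=\sum_{k\ge1}\pi_kD_k.$$

The variable $D_k$ is the same function of $(X_k,X_{k+1},\dots)$ for every $k$. We write $D=D_1$. Since $dP_\nu/dP_1=e^{-S_{\nu-1}}$, all the $P_\nu$ have the same null sets.

The ratio $\tilde\Lambda_{n,1}/\tilde\Lambda_{n,k}$ is the posterior mean of $\phi\mapsto\prod_{i<k}f_\phi(X_i)/f_0(X_i)$, with the posterior based on $X_k,\dots,X_n$. Martingale convergence and Fubini's theorem give, for $G$-almost every $\theta$,

$$\tilde\Lambda_{n,k}/\tilde\Lambda_{n,\nu}\to\pi_k/\pi_\nu\quad\text{a.s., for all }k,\nu.\tag{6}$$

For the Bernoulli and normal mixtures below, (6) holds at every $\theta$. There the explicit posteriors concentrate at $\theta$, and the function of $\phi$ is bounded and continuous.

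When (B) and (6) hold and $D$ exists and is finite, (5) gives

$$\pi_\nu D_\nu W_\nu=Y.\tag{7}$$

### Proof of Theorem 5

The ratio $\Lambda_{n,1}/\tilde\Lambda_{n,1}$ is the density of $Q$ with respect to $\tilde Q$ on $\mathcal F_n$. So it converges $\tilde Q$-a.s. to $D$, and $D\,d\tilde Q\le dQ$.

By consistency, $\lim\theta_n$ equals the drawn parameter under $\tilde Q$. It therefore has law $G$ under both measures. Integrating $D\,d\tilde Q\le dQ$ over events determined by $\lim\theta_n$ gives

$$E_1D\le1\quad\text{for }G\text{-almost every }\theta.\tag{8}$$

By the maximal inequality, $\log^+\sup_n(\Lambda_{n,1}/\tilde\Lambda_{n,1})$ lies in $L^2(\tilde Q)$. Hence it lies in $L^2(P_1)$ for $G$-almost every $\theta$. Fix $\theta$ with this property at which (B), (6) and (8) hold.

For an integer $r\ge\nu$, define

$$w_n^{(r)}=\min\Big\{r,\ \log\sum_{k\le r\wedge n}\frac{\tilde\Lambda_{n,k}}{\Lambda_{n,\nu}}\Big\}.$$

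This sequence satisfies the hypotheses of Proposition 8, and $\log\Lambda_{n,\nu}+w_n^{(r)}\le\log\tilde R_n$. Proposition 8 therefore bounds the delay of the mixture from above. By (6), $\lim_nw_n^{(r)}$ increases to $-\log(\pi_\nu D_\nu)$ as $r\to\infty$. Theorem 2, monotone convergence, (7) and Jensen's inequality give

$$I\limsup_{A\to\infty}\Delta_\nu(A)\le E_\nu\log Y\le\log E_\nu Y.\tag{9}$$

We show that $E_\nu Y\to E_1D$. From the densities $dP_k/dP_1$ we get $E_\nu(\pi_kD_k)=E_k(\pi_\nu D_k)$.

Take a two-sided independent sequence, with density $f_0$ at times $\le0$ and $f$ at times $\ge1$. Extend $S_j$ to $j\in\mathbb Z$ by $S_0=0$ and $S_j-S_{j-1}=z(X_j)$. Shifting time $k$ to time 1 and putting $i=\nu-k$ gives

$$E_\nu Y=\sum_{i<\nu}E\,\frac{D\,e^{-S_i}}{\sum_{j>i-\nu}e^{-S_j}}.$$

For $i\ge0$ the summand is at most $E(D\pi_{i+1})$, and these bounds sum to $E_1D$. For $i<0$, independence and (8) bound it by

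$$E\min(1,e^{-S_i})\le Ee^{-S_i/2}=\Big(\int\sqrt{ff_0}\Big)^{|i|},$$

which is summable. By dominated convergence,

$$E_\nu Y\to\sum_{i\in\mathbb Z}E\,\frac{D\,e^{-S_i}}{\sum_{j\in\mathbb Z}e^{-S_j}}=E_1D\le1.$$

With (9), this proves the theorem. ∎

### Proof of Theorem 4(a)

Here $\theta$ denotes the success probability. For $x\in\{0,1\}$ put

$$b_\theta(x)=1+(\theta-\theta_0)(x-\theta)=1+\theta(1-\theta)\Big(1-\frac{f_0(x)}{f_\theta(x)}\Big).\tag{10}$$

Then $\min(\theta_0,1-\theta_0)\le b_\theta\le2$ and $E_\theta b_\theta(X)=1$. Define

$$Q=\int_0^1b_\phi(X_1)\,P_\phi^{\otimes\mathbb N}\,d\phi,\qquad\theta_n=Q(X_n=1\mid\mathcal F_{n-1}),$$

where $P_\phi$ is the Bernoulli$(\phi)$ law. The measure $Q$ is exactly the one associated with the SRRS rule that uses $\theta_n$.

For $n\ge2$, $\theta_n$ is the posterior mean of $\phi$ in this representation. So it converges $Q$-a.s. to $\phi$, and $G$ is uniform. The mixture analog is thus the plug-in rule with Laplace's estimator $(1+\sum_{i\le n}X_i)/(n+2)$.

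The variable $z(X)$ is arithmetic only if $\log(\theta/\theta_0)/\log((1-\theta)/(1-\theta_0))$ is rational. This function is analytic and nonconstant on each side of $\theta_0$, so only countably many $\theta$ are exceptional. Hence both rules satisfy (A), with the same $\gamma$.

Fix a nonexceptional $\theta\neq\theta_0$. The mixture satisfies (B) by Lemma 10, since the logit of Laplace's estimator is $O(\log n)$.

The ratio $\Lambda_{n,k}/\tilde\Lambda_{n,k}$ is a posterior mean of $b_\phi(X_k)$. It is therefore bounded away from 0 and $\infty$, and it tends to $D_k=b_\theta(X_k)$. So $\log(R_n/\tilde R_n)$ is bounded. By Lemma 9 for the mixture, (6) and (10),

$$\frac{R_n}{\tilde R_n}\to Y=1+\frac{\theta(1-\theta)}\Omega\sum_{k\ge1}\big(e^{-S_{k-1}}-e^{-S_k}\big)=1+\frac{\theta(1-\theta)}\Omega.$$

Apply Proposition 8 to $\log\tilde\Lambda_{n,\nu}$, once with $w_n=\log(\tilde R_n/\tilde\Lambda_{n,\nu})$ and once with $w_n=\log(R_n/\tilde\Lambda_{n,\nu})$. Subtracting gives

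$$\lim_{A\to\infty}\Delta_\nu(A)=\frac1I\,E_\nu\log\Big(1+\frac{\theta(1-\theta)}\Omega\Big)>0.\qquad∎$$

In effect, this estimator gives the statistic a head start, of the kind studied in [9], without changing $G$.

## 7. Proof of Theorem 4(b)

We work under $P_1$ and write $X_i=\theta+\xi_i$, with $\xi_i$ i.i.d. $N(0,1)$. Thus $I=\theta^2/2$ and $S_k=\theta\sum_{i\le k}\xi_i+k\theta^2/2$. Write $\partial_i=\partial/\partial\xi_i$, and put

$$e_i=X_i-\theta_i=\xi_i-\frac{t(m-\theta)+\sum_{j<i}\xi_j}{t+i-1}.$$

Under $Q$ the variables $e_i=X_i-\theta_i$ are i.i.d. $N(0,1)$, and $\theta_n\to\vartheta=m+\sum_ie_i/(t+i)$. So $G=N(m,1/u)$.

### Step 1: the limit of $\Delta_1(A)$

Induction on $n$ and a Gaussian integral give, respectively,

$$2\log\Lambda_{n,1}=n\bar X_n^2-\frac{tn}{t+n}(\bar X_n-m)^2-\sum_{i\le n}\frac{e_i^2}{t+i},$$

$$2\log\tilde\Lambda_{n,1}=n\bar X_n^2-\frac{un}{u+n}(\bar X_n-m)^2-\log(1+n/u).$$

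Now $e_i^2-1$ is the sum of a martingale difference bounded in every $L^p$ and of $(\theta_i-\theta)^2$, which is $O(1/i)$ in every $L^p$. Hence $\log(\Lambda_{n,1}/\tilde\Lambda_{n,1})$ converges a.s. Its absolute supremum is bounded in every $L^p$, uniformly for bounded $\theta$. The limit is given by

$$2\log D=(u-t)(\theta-m)^2+c_t-\sum_{i\ge1}\frac{e_i^2-1}{t+i},\tag{11}$$

where the real constant $c_t$ depends only on $t$.

The mixture also satisfies (B). Its predictive law is $N(m_n,1+1/(u+n-1))$, where $m_n$ is the estimator of case 2 with $(s,t)$ replaced by $(um,u)$. Its log density differs from that of $N(m_n,1)$ by

$$\frac{(X_n-m_n)^2}{2(u+n)}-\frac12\log\Big(1+\frac1{u+n-1}\Big).$$

In $L^4(P_\nu)$ this is $O(n^{-1})$, and it changes by $O(n^{-2})$ when $X_1$ is dropped from the sample.

By (5) for the mixture and (6), $\tilde R_n/\tilde\Lambda_{n,1}\to1/\pi_1$. Proposition 8 applies with $w_n=\log(\tilde R_n/\Lambda_{n,1})$. Comparing with Theorem 2 and using (7),

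$$\lim_{A\to\infty}\Delta_1(A)=\frac2{\theta^2}\,E\log Y.\tag{12}$$

From now on $0<|\theta|\le1/2$. Constants may depend on $s,t,p,\varepsilon$, but not on $\theta$.

### Step 2: properties of $D$

Given $\mathcal F_{i-1}$, $e_i$ is normal with variance 1, so $E(e^{-\lambda e_i^2/2}\mid\mathcal F_{i-1})\le(1+\lambda)^{-1/2}$ for $\lambda>0$. By (11) and Fatou's lemma,

$$ED^p\le C\prod_ie^{p/(2(t+i))}\Big(1+\frac p{t+i}\Big)^{-1/2}\le C.$$

The function $\log D$ is a quadratic polynomial in any finite set of the $\xi_j$, and

$$\partial_j\log D=-\frac{e_j}{t+j}+\sum_{i>j}\frac{e_i}{(t+i)(t+i-1)}.$$

Its second derivatives are constants, of size $O(1/j)$ for $i=j$ and $O((i\vee j)^{-2})$ otherwise. Hence

$$\|\partial_jD\|_p\le\frac Cj,\qquad\|\partial_i\partial_jD\|_p\le C\Big(\frac{1_{i=j}}j+\frac1{ij}\Big).\tag{13}$$

The formulas of Step 1 show that $\Lambda_{n,1}/\tilde\Lambda_{n,1}$ also has a finite limit $Q$-a.s. By the Lebesgue decomposition for likelihood ratio martingales, $Q\ll\tilde Q$ with density $D$. So $D\,dP_1$ is the conditional law of $Q$ given $\vartheta=\theta$, for almost every $\theta$.

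Under $Q$ we have $X_j-\vartheta=e_j-\sum_{i\ge j}e_i/(t+i)$. Gaussian regression on $\vartheta$ gives

$$ED=1,\qquad E\,\partial_jD=E(\xi_jD)=(m-\theta)\beta_j,\tag{14}$$

where

$$\beta_j=u\Big(\sum_{i\ge j}\frac1{(t+i)^2}-\frac1{t+j}\Big)=u\sum_{i\ge j}\frac1{(t+i)^2(t+i+1)}.$$

By (11) and the moment bound, both sides of (14) are continuous in $\theta$. So (14) holds for every $\theta$. We have $0<\beta_j\le Cj^{-2}$ and

$$\sum_{j\ge1}\beta_j=u\sum_{i\ge1}\frac i{(t+i)^2(t+i+1)}=\frac u{t+1}-t\beta_1=u-t,\tag{15}$$

because $\beta_1=1-u/(t+1)$.

### Step 3: the weights

We claim that for every $p\ge1$,

$$\|\pi_k\|_p\le C\theta^2e^{-ck\theta^2}.\tag{16}$$

Let $r=\lceil\theta^{-2}\rceil$ and $M_k=\exp\big(r^{-1}\sum_{j=0}^{r-1}(S_{k-1+j}-S_{k-1})\big)$. The exponent is normal with bounded mean and variance, so each moment of $M_k$ is bounded.

The arithmetic–geometric mean inequality gives $\Omega\ge re^{-S_{k-1}}/M_k$ for every $k$. Thus $r\pi_k\le\min(M_k,e^{-S_{k-1}}M_1)$, and

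$$(r\pi_k)^p\le M_k^{p-1/4}M_1^{1/4}e^{-S_{k-1}/4}.$$

Cauchy–Schwarz and $Ee^{-S_{k-1}/2}=e^{-(k-1)\theta^2/8}$ prove (16).

Let $\bar\pi_i=\sum_{l>i}\pi_l$. By (16), $\|\bar\pi_i\|_p\le Ce^{-ci\theta^2}$. For $i,j\ge k$, differentiation gives

$$\partial_i\pi_k=\theta\pi_k\bar\pi_i,\qquad|\partial_i\partial_j\pi_k|=\theta^2\pi_k\,|2\bar\pi_i\bar\pi_j-\bar\pi_{i\vee j}|\le\theta^2\pi_k\bar\pi_{i\vee j}.\tag{17}$$

### Step 4: the mean of $Y$

Let $U,V$ be functions of $(\xi_i)$ that lie in $L^2$ together with their first and second partial derivatives. Then

$$\Big|\operatorname{Cov}(U,V)-\sum_iE\partial_iU\;E\partial_iV\Big|\le\frac12\sum_{i,j}\|\partial_i\partial_jU\|_2\,\|\partial_i\partial_jV\|_2.\tag{18}$$

To see this, expand in orthonormal Hermite polynomials. The left side is $|\sum_{|\alpha|\ge2}U_\alpha V_\alpha|$. We have $\|\partial_i\partial_jU\|_2^2=\sum_\alpha\alpha_i(\alpha_j-1_{i=j})U_\alpha^2$. For $|\alpha|\ge2$, these weights sum over $i,j$ to $|\alpha|(|\alpha|-1)\ge2$. Cauchy–Schwarz gives (18).

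Apply (18) to $\pi_k$ and $D_k$, and sum over $k$. By (13), (16) and (17), the total error is at most

$$C\theta^4\sum_ke^{-ck\theta^2}\sum_{i,j\ge1}e^{-c(i\vee j)\theta^2}\Big(\frac{1_{i=j}}j+\frac1{ij}\Big)=O(\theta^2\log^2|\theta|).$$

By (14) and (17), therefore,

$$EY-1=\theta(m-\theta)\sum_{j\ge1}\beta_j\,E\sum_k\pi_k\bar\pi_{k+j-1}+O(\theta^2\log^2|\theta|).$$

By symmetry,

$$\sum_k\pi_k\bar\pi_{k+j-1}=\frac12-\frac12\sum_{|k-l|<j}\pi_k\pi_l.$$

By (16), the last sum has mean at most $\min(1,Cj\theta^2)$. Using (15) and $\beta_j\le Cj^{-2}$, we obtain

$$EY-1=\tfrac12(u-t)m\theta+O(\theta^2\log^2|\theta|).\tag{19}$$

### Step 5: the fluctuations of $Y$

We claim that for all $p\ge2$ and $\varepsilon>0$,

$$\|Y-1\|_p\le C|\theta|^{1-\varepsilon}.\tag{20}$$

Write $Y-1=U/\Omega$, where $U=\sum_ke^{-S_{k-1}}(D_k-1)$. Put

$$a_k=(1+k\theta^2)^{-2},\qquad B=\sup_{k\ge1}e^{-S_{k-1}}/a_k\ge1.$$

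The maximal inequality for the martingale $\exp(-S_k/2+k\theta^2/8)$ gives $P(B\ge x)\le Cx^{-1/2}$.

For $x\ge1$ let $v_k=\min(e^{-S_{k-1}},xa_k)$ and $U_x=\sum_kv_k(D_k-1)$. Then $U=U_x$ on $\{B\le x\}$.

For $i\ge k$ put $d_{k,i}=E(D_k\mid\mathcal F_i)-E(D_k\mid\mathcal F_{i-1})$. Apply the one-dimensional Gaussian Poincaré inequality, $\|g(\xi)-Eg(\xi)\|_p\le C_p\|g'(\xi)\|_p$, in the variable $\xi_i$. With (13) it gives $\|d_{k,i}\|_p\le C/(i-k+1)$.

Since $v_k$ is $\mathcal F_{k-1}$-measurable and $ED_k=1$, the variable $U_x$ is the sum of the martingale differences $\sum_{k\le i}v_kd_{k,i}$. Use Burkholder's inequality, and then Young's convolution inequality with exponents $1/(\frac12+\varepsilon)$ and $1/(1-\varepsilon)$. For small $\varepsilon$ this gives

$$\|U_x\|_p\le Cx\Big(\sum_i\Big(\sum_{k\le i}\frac{a_k}{i-k+1}\Big)^2\Big)^{1/2}\le Cx|\theta|^{-1-2\varepsilon}.$$

Splitting according to the size of $B$,

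$$\|U/B\|_p\le\sum_{j\ge1}2^{1-j}\,\|U_{2^j}\|_{2p}\,P(B\ge2^{j-1})^{1/(2p)}\le C|\theta|^{-1-2\varepsilon}.$$

Also $B/\Omega=\sup_k\pi_k/a_k$. Bounding the $p$th power of this supremum by a sum, (16) gives $\|B/\Omega\|_p\le C|\theta|^{2-2/p}$. Both estimates hold for all large $p$ and all small $\varepsilon$. Hölder's inequality applied to $Y-1=(U/B)(B/\Omega)$ proves (20).

### Step 6: conclusion

The quantity $y-1-\log y$ is nonnegative. It is at most $(y-1)^2$ for $y\ge1/2$, and at most $-\log y$ for $y<1/2$.

By concavity, $-\log Y\le\sum_k\pi_k|\log D_k|$. The right side is bounded in $L^2$, by (16) and Step 1. Hence, by (20),

$$0\le E(Y-1-\log Y)\le\|Y-1\|_2^2+C\,P(Y<1/2)^{1/2}\le C\|Y-1\|_4^2=O(|\theta|^{2-2\varepsilon}).$$

With (19), this gives $E\log Y=\frac12(u-t)m\theta+O(|\theta|^{2-2\varepsilon})$. Since $\varepsilon>0$ is arbitrary, substituting in (12) proves Theorem 4(b). ∎

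**Remark.** For the one-sided normal test, [1, Section 2] finds that the mixture always wins. This agrees with our result. For the test, the quantity corresponding to $E\log Y$ is $E\log D$, which is negative because $ED=1$. For detection, the weights $\pi_k$ are correlated with the $D_k$, and (19) shows that this can make $EY$ exceed 1.
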